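\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\DPR}{DPR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\seq}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

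\title[Decidability over rings with distributive pp-lattice]{Decidability of the theory of modules over noncommutative rings with distributive pp-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the recursive rings whose lattice of pp-formulae is distributive, we characterize in terms of completely prime ideals those with a decidable theory of modules. Commutativity is not assumed and the residue division rings are arbitrary, so all chain rings and all duo B\'ezout rings are covered. For a large class of noncommutative Pr\"ufer domains with infinite residue division rings the criterion reduces to the double prime radical relation. We also show that it fails for arbitrary distributive B\'ezout domains.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the decision problem for the first order theory $T_R$ of all modules over noncommutative analogues $R$ of B\'ezout and Pr\"ufer domains. In statements about decidability $R$ is \emph{recursive}: it is countable, and equality, addition and multiplication are computable. Then $T_R$ is recursively enumerable (r.e.).

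For commutative Pr\"ufer domains the problem is solved. Gregory \cite{G15} showed that over a valuation domain $T_R$ is decidable exactly when the relation $a\in\rad(bR)$ is recursive. Gregory, L'Innocente, Puninski and Toffalori \cite{GLPT} proved that, over an effectively given B\'ezout domain with infinite residue fields, $T_R$ is decidable exactly when the \emph{double prime radical relation} $\DPR(R)$ is recursive. After the intermediate step \cite{GLT}, Gregory \cite{G23} treated all recursive Pr\"ufer domains, using $\DPR(R)$ and two further sets which control finite invariants.

Without commutativity, the model theory of modules over chain rings, and more generally serial rings, was developed by Eklof and Herzog \cite{EH} and by Puninski \cite{Pu95,Pu03}. The closest earlier work on decidability known to us is \cite{Pu95}, on invariant chain rings with infinite residue division ring. The sufficient condition stated there is that units can be recognized. For recursive rings, \cite{G15} shows that a radical condition is needed as well.

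We consider all rings whose lattice of pp-formulae in one variable is distributive, and call them \emph{pp-distributive}. The commutative domains of this kind are precisely the Pr\"ufer domains \cite[3.1]{EH}. The class also contains every chain ring, invariant or not, and every distributive duo ring, in particular every duo B\'ezout ring.

Our main result, Theorem \ref{main}, says that a recursive pp-distributive ring $R$ has a decidable theory of modules if and only if three sets $\sD(R)$, $\sD(R^\op)$ and $\sE(R)$ are recursive. Membership in each of them asks for a completely prime ideal $P$ and an ideal $A\seq P$ in a prescribed position with respect to at most six elements of $R$. No hypothesis is made on residue division rings. The commutative proofs rest on the fact that an indecomposable pure injective module lives over the localization at a maximal ideal. This is false even over duo B\'ezout domains (Example \ref{twist}). We replace it by a description of the indecomposable pure injective modules, up to elementary equivalence, through the pairs $(P,A)$.

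This description is obtained in \S\S\,2--4 and the main theorem is proved in \S\,5. In \S\,6 we simplify the criterion for a class of duo Pr\"ufer domains, over which the theorems of \cite{GLPT} and \cite{G15} turn out to hold unchanged. One would like to go on to all domains with distributive lattices of left and of right ideals. In \S\,7 we show that the criterion is false there.

General references for the model theory of modules are \cite{Pr1}, \cite{Pr2} and \cite{Zi}. Modules are unital right modules. A \emph{prime} is always a completely prime ideal. A ring is a \emph{chain ring} if its right ideals and its left ideals form chains, \emph{distributive} if they form distributive lattices, and \emph{duo} if $aR=Ra$ for all $a$.

\section{Pp-distributive rings}

For a subgroup $X$ of a module $M$ and $r\in R$ put $Xr^{-1}=\{m\in M\mid mr\in X\}$. Let $M[b]$ and $M[I]$ be the subgroups annihilated by an element $b$ and a right ideal $I$. We call the groups $Ma$ \emph{images} and the groups $M[b]$ \emph{kernels}. In every module
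\begin{equation}\label{ids}
M[hr]h=Mh\cap M[r],\qquad (Mrh)h^{-1}=Mr+M[h].
\end{equation}

A \emph{pair} $\pi=\phi/\psi$ consists of two pp-formulae in one variable, and $\pi(M)=\phi(M)/(\phi(M)\cap\psi(M))$. It is \emph{closed} on $M$ if $\pi(M)=0$, and \emph{open} otherwise. It is \emph{$M$-minimal} if it is open and no pp-subgroup lies strictly between $\phi(M)\cap\psi(M)$ and $\phi(M)$. All infinite orders are written $\infty$. By the Baur--Monk theorem every sentence is equivalent in $T_R$ to a Boolean combination of sentences $|\pi(M)|\geq k$, which for recursive $R$ can be found effectively. We write $\gen{M}$ for the class of modules closing every pair closed on $M$.

\begin{fact}\label{ziegler} (\cite{Zi}; see also \cite[Ch.~5]{Pr2}) Let $N$ be an indecomposable pure injective module.
\begin{enumerate}
\item Every module is elementarily equivalent to a direct sum of indecomposable pure injective modules.
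\item Given finitely many pairs open on $N$, there is a pair $\pi$ open on $N$ such that every module opening $\pi$ opens all of them.
\item If $\pi$ is $N$-minimal, then $N$ is, up to isomorphism, the only indecomposable pure injective module in $\gen{N}$ opening $\pi$.
\end{enumerate}
\end{fact}

\begin{fact}\label{duality} (\cite{He}, \cite[\S\,1.3]{Pr2}) There is an anti-isomorphism $D$ between the lattices of pp-formulae over $R$ and over $R^\op$ which exchanges $a\mid x$ and $xa=0$. The $R^\op$-module $M^*=\Hom(M,\mathbb{Q}/\mathbb{Z})$ satisfies $|(D\psi/D\phi)(M^*)|=|(\phi/\psi)(M)|$. Thus, for recursive $R$, from a sentence $\sigma$ one can compute a sentence $D\sigma$ such that an $R^\op$-module $L$ satisfies $D\sigma$ if and only if $L^*\models\sigma$.
\end{fact}

\begin{lemma}\label{power}
Let $N$ be indecomposable pure injective and $M\in\gen{N}$. If $M$ opens an $N$-minimal pair, then $M\equiv N^{(k)}$ for some cardinal $k\geq1$. If $\gen{M}=\gen{N}$, then $|\pi(M)|\geq|\pi(N)|$ for every $\pi$.
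\end{lemma}

\begin{proof}
By Fact \ref{ziegler}, $M\equiv N^{(k)}\oplus M'$, where $k\geq 1$ and $M'\in\gen{N}$ closes all $N$-minimal pairs. So $M'$ closes every pair that is finite on $N$, and $M\equiv N^{(k)}$. This also gives the second claim if $N$ has a minimal pair. If it has none, every open pair is infinite on both modules.
\end{proof}

By Fact \ref{duality}, pp-distributivity is a left-right symmetric property. It implies the condition
\begin{equation}\label{dist}
\text{for all $a,b\in R$ there is $\alpha\in R$ with $a\alpha\in bR$ and $b(1-\alpha)\in aR$}
\end{equation}
and its mirror image. Indeed principal right ideals are pp-subgroups of the left module $R$. So $a+b$ is the sum of an element $(a+b)\alpha\in bR$ and an element $(a+b)(1-\alpha)\in aR$, which gives \eqref{dist}. Condition \eqref{dist} and its mirror image characterize distributive rings \cite{St}.

For a prime $P$ and a submodule $X$ of $M$ define the \emph{saturation}
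\[X^P=\{m\in M\mid ms\in X\text{ for some }s\notin P\}.\]
We call $X$ \emph{saturated} if $X^P=X$. The words torsion and torsion-free also refer to $R\setminus P$. The next lemma collects standard consequences of \eqref{dist}.

\begin{lemma}\label{sat}
Let $P$ be a prime of a distributive ring $R$.
\begin{enumerate}
\item For all $a,b$ there is $s\notin P$ with $as\in bR$ or $bs\in aR$.
\item $X^P$ is a saturated submodule and $(X\cap Y)^P=X^P\cap Y^P$. The saturation of an ideal is an ideal.
\item The saturated right ideals form a chain, whose largest proper member is $P$. If $I$ is one of them, $y\in I$ and $x\notin I$, then $ys=xp$ for some $s\notin P$, $p\in P$. Thus $I\seq(xP)^P$, and moreover $(xR)^P$ covers $(xP)^P$ in the chain.
\item If $I'$ covers $I$ in this chain, then $I'P\seq I$, the module $I'/I$ contains a copy of $R/P$ with torsion quotient, and $|I'/I|=|R/P|$.
\end{enumerate}
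\end{lemma}

\begin{proof}
(1) One of $\alpha$, $1-\alpha$ in \eqref{dist} is outside $P$.

(2) It suffices to check that $R\setminus P$ is a right Ore set. Given $r\in R$ and $s\notin P$, there is $s'\notin P$ with $rs'\in sR$ or with $ss'=rr'$, and in the latter case $r'\notin P$.

(3) For $I,x,y$ as stated, (1) gives $ys=xp$ with $s\notin P$, and $p\in P$ because $x\notin I$. So $I$ is contained in every saturated right ideal containing $x$, and the case $x=1$ gives $I\seq P$. If $x$ were in $(xP)^P$, then $x(s-p)=0$ for some $s\notin P$, $p\in P$, whence $x\in I$. If $z\in(xR)^P\setminus(xP)^P$, then $zs=xr$ with $r\notin P$, so $x\in(zR)^P$.

(4) For every $x\in I'\setminus I$, part (3) gives $I=(xP)^P$ and $I'=(xR)^P$, and $x$ generates a copy of $R/P$ in $I'/I$. If $R/P$ is finite it is a field, and then this copy is all of $I'/I$.
\end{proof}

Let $\cL(M)$ be the least lattice of subgroups of $M$ that contains $0$ and $M$ and is closed under $X\mapsto Xr$ and $X\mapsto Xr^{-1}$ for all $r$. The following elimination result takes the place of the normal forms for pp-formulae used in \cite{GLPT}.

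\begin{lemma}\label{elim}
If $R$ and the lattice $\cL(M)$ are distributive, then every pp-subgroup of $M$ belongs to $\cL(M)$.
\end{lemma}

\begin{proof}
Intersecting with $Mr$ shows that $X\mapsto Xr^{-1}$ preserves sums in $\cL(M)$. Consider conditions $t\in X$, where $t$ is a linear term and $X\in\cL(M)$. It is enough to show that the projection of a conjunction of conditions $ya_j+t_j\in X_j$ along the variable $y$ is again a conjunction of conditions. For fixed values of the $t_j$, each solution set is empty or a coset of $X_ja_j^{-1}$. By the Chinese remainder theorem for distributive lattices of subgroups, these sets meet if they meet in pairs. So we need only treat two conditions $ya+t\in X$ and $yb+t'\in X'$.

Write $g=a\alpha=br$ and $g'=b(1-\alpha)=as$. If there is a common solution, then
\begin{gather*}
t\in X+Ma,\qquad t'\in X'+Mb,\\
t\alpha-t'r\in X\alpha+X'r,\qquad ts-t'(1-\alpha)\in Xs+X'(1-\alpha).
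\end{gather*}
Conversely assume these four conditions. Let $y_1,y_2$ solve the two given conditions separately. We must show that $z=y_1-y_2$ lies in $Y=Xa^{-1}+X'b^{-1}$. We have $zg\in X\alpha+X'r$, so
\[z\in(X\alpha)g^{-1}+(X'r)g^{-1}=Y+M[g].\]
Likewise $z\in Y+M[g']$. Hence $z\in Y+W$, where $W=M[g]\cap M[g']$. Now $W(a+b)\seq M[\alpha]+M[1-\alpha]$, and therefore
\[W=\bigl(W\cap M[(a+b)\alpha]\bigr)+\bigl(W\cap M[(a+b)(1-\alpha)]\bigr)\seq M[b]+M[a]\seq Y.\qedhere\]
\end{proof}

The next proposition supplies our examples. The case of chain rings is known \cite{EH}.

\begin{prop}\label{classes}
Chain rings, distributive duo rings and duo B\'ezout rings are pp-distributive.
\end{prop}

\begin{proof}
A duo B\'ezout ring is distributive. For if $aR+bR=gR$ with $b=gb'$ and $g=ax+by$, then $\alpha=b'y$ satisfies $a\alpha\in gRb'R=bR$ and $b(1-\alpha)\in Rg(1-\alpha)=Rax\seq aR$.

By Lemma \ref{elim} it remains to prove that $\cL(M)$ is distributive for every $M$. Let $\cL_0$ be the sublattice generated by the images and the kernels. Recall that two chains in a modular lattice generate a distributive sublattice.

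Over a chain ring $\cL_0$ is therefore distributive. Each of its members is a sum of groups $Ma\cap M[b]=M[ab]a$, and an intersection of groups $Ma+M[b]=(Mab)b^{-1}$. So $\cL_0=\cL(M)$ as soon as all groups $M[g]h$ and $(Mg)h^{-1}$ are in $\cL_0$. The first is $0$ if $h\in gR$, the second is $M$ if $h\in Rg$, and \eqref{ids} covers the other cases.

Let $R$ be distributive and duo, so that the members of $\cL(M)$ are submodules. For a maximal ideal $P$, which is prime, write $X\sim_PY$ if $X^P=Y^P$. These are lattice congruences and together they separate submodules. For $s\notin P$ we have $Mas\sim_PMa$ and $M[sb]\sim_PM[b]$. By Lemma \ref{sat}(1) and its mirror image, the images and the kernels form two chains modulo $\sim_P$. So it suffices to show, by induction on $X\in\cL(M)$, that for every $P$ the group $X$ is congruent to a member of $\cL_0$.

For $h\in R$ the relation $rh=hr'$ is an isomorphism between the quotients of $R$ by the left and by the right annihilator of $h$. It matches the maximal ideals $Q$ above the former with the maximal ideals $P$ above the latter. For matched ideals, $X\sim_QY$ implies $Xh\sim_PYh$, and $X\sim_PY$ implies $Xh^{-1}\sim_QYh^{-1}$. For unmatched $P$ we have $Xh\sim_P0$, and for unmatched $Q$ we have $Xh^{-1}\sim_QM$. As before, the induction reduces to the groups $M[g]h$ and $(Mg)h^{-1}$, and we may assume that $h$ matches $Q$ with $P$.

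Choose $s\notin Q$ with $sg\in Rh=hR$ or $sh\in Rg=gR$. If $sg=hr$, then $M[g]\sim_QM[hr]$ and $M[g]h\sim_PMh\cap M[r]$. Otherwise $M[g]\seq M[sh]\sim_QM[h]$ and $M[g]h\sim_P0$. Similarly choose $s\notin P$ with $gs\in Rh$ or $hs\in Rg$. If $gs=rh$, then $(Mg)h^{-1}\sim_QMr+M[h]$. Otherwise $(Mg)h^{-1}\sim_QM$.
\end{proof}

\section{Pp-uniserial modules}

In \S\S\,3--5 the ring $R$ is pp-distributive. A module is \emph{pp-uniserial} if it is non-zero and its pp-subgroups form a chain. The first claim below is \cite[3.3]{Pu03}; we include the short proof.

\begin{lemma}\label{uni}
An indecomposable pure injective module $N$ is pp-uniserial, and $|\pi(N)|$ is the same for all $N$-minimal pairs $\pi$.
\end{lemma}

\begin{proof}
The ring $S=\End N$ is local, and $Sm$ is the intersection of the pp-subgroups containing $m$. Let $z=m+m'$. For all pp-subgroups $X\ni m$, $Y\ni m'$ and $Z\ni z$ we have $z\in(Z\cap X)+(Z\cap Y)$. Algebraic compactness gives $f\in S$ with $fz\in Sm$ and $(1-f)z\in Sm'$. Thus $fm'\in Sm$ and $(1-f)m\in Sm'$. One of $f$, $1-f$ is a unit, so the $S$-submodules of $N$ form a chain.

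If $X/Y$ is a minimal interval of pp-subgroups, then $Sm=X$ for all $m\in X\setminus Y$. So $X/Y$ is the unique simple $S$-module.
\end{proof}

\begin{definition}
A \emph{prime pair} $(P,A)$ consists of a prime $P$ and a two-sided ideal $A\seq P$ with $A^P=A$. For $d\in R$ we write $(A:d)=\{y\in R\mid dy\in A\}$. This is a saturated right ideal containing $A$.
\end{definition}

For the rest of this section $N$ is pp-uniserial. As in \cite{GLPT}, let $\Ass N=\{r\mid N[r]\neq0\}$ and $\Div N=\{r\mid Nr\neq N\}$. We put $P=\Ass N$ and $A=\ann N$, and call $(P,A)$ \emph{the prime pair of $N$}.

\begin{lemma}\label{kernels}
$(P,A)$ is a prime pair, and $N[b]\seq N[y]$ if and only if $y\in(A+bR)^P$. Dually, $\Div N$ is prime, and $Ny\seq Nb$ if and only if $ty\in A+Rb$ for some $t\notin\Div N$.
\end{lemma}

\begin{proof}
Two non-zero pp-subgroups have non-zero intersection. Applied to $N[r]$ and $N[s]$, this shows that $P$ is closed under addition. Applied to $Nr$ and $N[s]$, it shows that $rs$ acts injectively only if both $r$ and $s$ do. So $P$ is prime, and clearly $A^P=A\seq P$.

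If $y\in(A+bR)^P$, then $N[b]y=0$. Otherwise $bs=yp$ with $s\notin P$ and $p\in P$. Since $Ny\cap N[p]\neq0$, we get $N[b]=N[yp]\supsetneq N[y]$. For the dual claims consider $N^*$.
\end{proof}

The next lemma reduces all pairs to two kinds. For commutative Pr\"ufer domains such reductions are found in \cite[\S\,4]{GLPT} and \cite[4.1]{GLT}.

\begin{lemma}\label{basic}
Every pp-subgroup of $N$ is an image or a kernel. A module $M$ is in $\gen{N}$ if and only if $MA=0$ and $M[b]\seq Md$ whenever $N[b]\seq Nd$.
\end{lemma}

\begin{proof}
Let $M$ satisfy the two conditions. The cases $d=0$ and $b=0$ show that elements outside $P$ act injectively on $M$, and elements outside $\Div N$ surjectively. By Lemma \ref{kernels}, every inclusion among images and kernels that holds in $N$ holds in $L=M\oplus N$. So the images and kernels of $L$ form a single chain.

Given $g,h$, there is $s\notin P$ with $gs=hr$ or $hs=gr$, and $L[g]h$ is accordingly $Lh\cap L[r]$ or $0$. There is also $t\notin\Div N$ with $tg=r'h$ or $th=r'g$, and $(Lg)h^{-1}$ is accordingly $Lr'+L[h]$ or $L$. Hence this chain is $\cL(L)$. By Lemma \ref{elim} it contains every pp-subgroup of $L$, and both claims follow.
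\end{proof}

Over a noncommutative ring pp-subgroups need not be submodules, so there is no evident action of $R/P$ on their quotients. Nevertheless the expected lower bounds hold.

\begin{lemma}\label{size}
Let $X$ be a pp-subgroup of $N$.
\begin{enumerate}
\item If $X$ is finite and non-zero, and $I=\{y\mid Xy=0\}$, then $|R/P|\leq|R/I|\leq|X|$.
\item If $b\notin A$ and $X\subsetneq N[b]$, then $|N[b]/X|\geq|R/P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $Xr$ is comparable with $X$ and no larger, so $X$ is a submodule. Choose $m\in X$ lying in no smaller pp-subgroup. Then $R/I\cong mR\seq X$, and $I\seq P$.

(2) Let $\beta_1=0,\beta_2,\dots,\beta_k$ be distinct modulo $P$. We first find $u,v_1,\dots,v_k$ with $ub\notin A$ and $ub\beta_i=v_ib$. By the mirror image of Lemma \ref{sat}(1) for the prime $\Div N$, two elements outside $A$ have a common left multiple outside $A$. Start with $u=1$. If $u$ works for $\beta_1,\dots,\beta_{i-1}$, choose $r,r'$ with $rub\beta_i=r'ub\notin A$ and replace $u$ by $ru$.

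Put $K=N[ub]$, so that $Kv_i\seq N[b]$. Let $w=v_i-v_j$ with $i\neq j$. Then $wb=ub(\beta_i-\beta_j)$, so $N[wb]=K$ and $Nwb\neq0$. The latter gives $N[b]\seq Nw$, hence $Kw=N[b]$. So the finitely many pp-subgroups $K\cap Xw^{-1}$ are proper in $K$. They form a chain, and some $x\in K$ avoids all of them. The elements $xv_1,\dots,xv_k$ of $N[b]$ are distinct modulo $X$.
\end{proof}

\begin{lemma}\label{transport}
Suppose that $0\neq Nd\seq N[b]\neq N$.
\begin{enumerate}
\item If $Nd=N[b]$, then every image in $N$ is a kernel and every kernel is an image.
\item If $N[b]/Nd$ is finite and $(A:c)=A$, then $Nc=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for every $c\notin A$ there is $y$ with $cy\in A$ and $|N[y]/Nc|\leq|N[b]/Nd|$. By Lemma \ref{sat}(1) there are $u,v$ with $du=cv\notin A$. Then $N[u]\subsetneq Nd$ and $N[v]\subsetneq Nc$. In particular $u\notin(A+bR)^P$, so $bs=ur$ with $s\notin P$. As $ur\notin A$, we have $N[r]\seq Nu$. Thus $u$ induces an isomorphism $N[b]/Nd\cong N[r]/Ndu$, while $v$ embeds $N[vr]/Nc$ in $N[r]/Ncv$. Take $y=vr$.

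The claim, for $N$ and for $N^*$, proves (1). In (2) apply it to $c^k$. Then $y\in A$, so the indices $|N/Nc^k|$ are bounded and $Nc^{k+1}=Nc^k$ for some $k$. This means $N=Nc+N[c^k]$. Since $N[c^k]\neq N$, we get $Nc=N$.
\end{proof}

\section{Modules attached to prime pairs}

For a prime pair $(P,A)$ let $G=G(P,A)$ be the injective hull of $R/P$ as a right $R/A$-module, and let $O=O(P,A)=G/G[P]$. By Lemma \ref{sat}(1) the module $R/P$ is uniform. So $G$ is an indecomposable pure injective $R$-module, and $G[P]$ is the division ring of fractions of $R/P$.

\begin{lemma}\label{G}
\begin{enumerate}
\item For right ideals $A\seq I\seq I'$ we have $G[I]=G[I^P]$ and $|G[I]/G[I']|=|I'^P/I^P|$.
\item $Gd=G[(A:d)]$ for all $d$, and the prime pair of $G$ is $(P,A)$.
\item If $N$ is pp-uniserial with prime pair $(P,A)$, then $G\in\gen{N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The torsion submodule of $G$ misses $R/P$, hence is zero. So we may assume that $I,I'$ are saturated. By injectivity $G[I]/G[I']\cong\Hom(I'/I,G)$. This is non-zero if $I\neq I'$, because a non-zero cyclic submodule of $I'/I$ maps onto $R/P$. If $I'$ covers $I$, it is isomorphic to $G[P]$ by Lemma \ref{sat}(4). So both sides equal $|R/P|^l$, where $l\leq\infty$ is the length of the chain of saturated right ideals from $I$ to $I'$.

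(2) If $m(A:d)=0$, then $d\mapsto m$ extends to a map $R/A\to G$, so $m\in Gd$. The converse is clear. We have $\Ass G=P$ since $G$ is torsion-free and contains $R/P$, and $\ann G=A$ by (1).

(3) If $N[b]\seq Nd$, then $(A:d)\seq(A+bR)^P$ by Lemma \ref{kernels}, so $G[b]\seq Gd$. Apply Lemma \ref{basic}.
\end{proof}

We say that $(d,b)$ is \emph{exact} for $(P,A)$ if $b,d\notin A$ and $(A:d)=(bR)^P$. Since $b\notin A$ implies $A\seq(bR)^P$, this is equivalent to $0\neq Gd=G[b]\neq G$. In this case
\begin{equation}\label{exactA}
A=(dbR)^P.
\end{equation}
Indeed $db\in A$, and for $x\in A$ we have $xs=dy$ with $s\notin P$ and $y\in(A:d)=(bR)^P$.

We say that $(d,b)$ is \emph{trivial} for $(P,A)$ if $b\notin P$, or $db\notin A$, or $(A:d)=A$. If $N$ is pp-uniserial with prime pair $(P,A)$, then
\begin{equation}\label{nontriv}
N[b]\seq Nd\text{ with $(d,b)$ not trivial}\quad\Longrightarrow\quad0\neq Nd=N[b]\neq N.
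\end{equation}

\begin{lemma}\label{O}
\begin{enumerate}
\item If $eP\seq A$, then $Oe=0$.
\item If $(d,b)$ is trivial, then $O[b]\seq Od$.
\item If $b,d\notin A$ and $db\in A$, then $Od\subsetneq O[b]$. If $(d,b)$ is exact, the index is $|R/P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $O[b]=G[A+bP]/G[P]$, which gives (1). We use Lemma \ref{sat}(3) for the rest. If $b\notin P$, then $(bP)^P=P$ and $O[b]=0$. If $db\notin A$, then $(A:d)\seq(bP)^P$ and $G[A+bP]\seq Gd$. If $(A:d)=A$, then $Od=O$. In (3) we have $G[P]\seq Gd$ and $A\seq(bP)^P\subsetneq(bR)^P\seq(A:d)$, and the index is $|(A:d)/(bP)^P|$.
\end{proof}

We can now describe the indecomposable pure injective modules.

\begin{prop}\label{class}
Let $N$ be indecomposable pure injective, with prime pair $(P,A)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $N\equiv G(P,A)$.
\item[(b)] $N\equiv H^*$, where $H$ is the module $G(Q,B)$ for a prime pair $(Q,B)$ of $R^\op$.
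\item[(c)] There is an exact $(d,b)$ such that $\pi=(xb=0)/(d\mid x)$ is $N$-minimal and $|\pi(N)|=|R/P|$. Moreover $N[b']\seq Nd'$ holds only for trivial $(d',b')$, and $eP\seq A$ implies $e\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H=G(Q,B)$, where $(Q,B)$ is the prime pair of $N^*$, and put $F=H^*$. By Lemma \ref{G} and duality, $G$ and $F$ lie in $\gen{N}$. If $N\in\gen{G\oplus F}$, then $N\in\gen{G}$ or $N\in\gen{F}$ by Fact \ref{ziegler}(2). In the first case Lemma \ref{power}, applied to $N$ and to $G$, gives (a). In the second case the same lemma, applied to $N$ and to $H$, gives (b).

Suppose that $N\notin\gen{G\oplus F}$. The module $G\oplus F$ is pp-uniserial with annihilator $A$. By Lemma \ref{basic} there are $b,d$ with $Nd\subsetneq N[b]$, $Gd=G[b]$ and $Fd=F[b]$. By Lemma \ref{kernels}, kernels are ordered in the same way in $N$ and $G$, and images in the same way in $N$ and $F$. Hence the only kernel between $Nd$ and $N[b]$ is $N[b]$, and the only image is $Nd$. It follows that $\pi$ is $N$-minimal, that $Nd\neq0$ and that $N[b]\neq N$. So $(d,b)$ is exact.

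As $Nd$ is not a kernel, \eqref{nontriv} and Lemma \ref{transport}(1) show that $N[b']\seq Nd'$ only for trivial $(d',b')$. By Lemmas \ref{O} and \ref{basic}, $O\in\gen{N}$ and $|\pi(O)|=|R/P|$. So $O\equiv N^{(k)}$ with $k\geq1$. This gives $|\pi(N)|\leq|R/P|$, and Lemma \ref{size}(2) gives equality. It also gives $\ann O=A$, so the last assertion follows from Lemma \ref{O}(1).
\end{proof}

\section{The main theorem}

We begin with the two relations that take over the role of $\DPR$.

\begin{definition}\label{sets}
$\sD(R)$ is the set of $(a,b,c,d,e,f,m,n)\in R^6\times(\N\cup\{\infty\})^2$ for which there is a prime pair $(P,A)$ with
\begin{gather*}
a\notin P,\qquad b\in P,\qquad(A:c)\seq(A+dR)^P,\qquad e\in A,\qquad f\notin A,\\
|R/(A+bR)^P|\leq m,\qquad|R/(A:f)|\leq n.
\end{gather*}
$\sE(R)$ is the set of $(a,b,d,n)\in R^3\times\N$ for which there is a prime pair $(P,A)$ with
\[a\notin P,\qquad b,d\notin A,\qquad db\in A,\qquad|R/P|\leq n,\qquad|(A:d)/(bR)^P|\leq n.\]
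In both cases $(P,A)$ is called a \emph{witness} for the tuple.
\end{definition}

To see the connection with \cite{GLPT}, take $d=0$, $f=1$, $m=n=\infty$ and let $A$ be a prime $Q$. The conditions in $\sD(R)$ then read $Q\seq P$, $a\notin P$, $b\in P$, $c\notin Q$, $e\in Q$. If $R/P$ is infinite for every prime $P$, then $\sE(R)$ is empty and only $m=n=\infty$ occurs in $\sD(R)$.

\begin{theorem}\label{main}
For a recursive pp-distributive ring $R$ the following are equivalent.
\begin{enumerate}
\item $T_R$ is decidable.
\item $\sD(R)$, $\sD(R^\op)$ and $\sE(R)$ are recursive.
\item $\sD(R)$, $\sD(R^\op)$ and $\sE(R)$ are recursively enumerable.
\end{enumerate}
In particular this holds for all recursive chain rings, distributive duo rings and duo B\'ezout rings.
\end{theorem}

For the proof we express the two relations by sentences about a module $M$. To a tuple of the first kind we attach
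\[\delta:\quad M[a]=0,\quad M[d]\seq Mc,\quad Me=0,\quad1<|M[b]|\leq m,\quad1<|Mf|\leq n.\]
To a tuple of the second kind we attach
\begin{align*}
\varepsilon:\quad&M[a]=0,\quad0\neq Md\seq M[b]\neq M,\quad|M[b]/Md|\leq n,\\
&\text{and one of $M[b]/Md$, $Md$, $Mb$ is non-zero of order at most $n$.}
\end{align*}

\begin{lemma}\label{translate}
If a pp-uniserial module satisfies $\delta$ or $\varepsilon$, then its prime pair is a witness for the corresponding tuple. Conversely, if the tuple has a witness, then the sentence has an indecomposable pure injective model.
\end{lemma}

\begin{proof}
By Lemma \ref{G}, $(P,A)$ is a witness for a tuple of the first kind if and only if $G(P,A)\models\delta$. If a pp-uniserial module satisfies $\delta$, then Lemmas \ref{kernels} and \ref{size}(1) show that its prime pair is a witness.

Let $N$ be a pp-uniserial model of $\varepsilon$. The last clause and Lemma \ref{size} give $|R/P|\leq n$. Given saturated right ideals $(bR)^P=I_0\subsetneq\dots\subsetneq I_k\seq(A:d)$, pick $y_i\in I_i\setminus I_{i-1}$. Then $N[b]\supsetneq N[y_1]\supsetneq\dots\supsetneq N[y_k]\supseteq Nd$. Each strict step has index at least $|R/P|$ by Lemma \ref{size}(2). So $|(A:d)/(bR)^P|\leq n$ by Lemma \ref{sat}(4). The other conditions are clear.

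Conversely let $(P,A)$ be a witness for $(a,b,d,n)$. Then $G$ satisfies $\varepsilon$, except possibly for the last clause. Suppose that this clause fails. Then $(d,b)$ is exact, and neither $Gd$ nor $Gb$ lies in $G[P]$. Choose $p,p'\in P$ with $dp,bp'\notin A$. By Lemma \ref{O}(2), $O[p]\seq Od$. By Lemma \ref{transport}(1), $G[bp']=Gc$ for some $c$. Then $c\in\Div G$ and $O[b]\seq Oc$.

By Lemma \ref{O}(3) and Fact \ref{ziegler}(1) there is an indecomposable pure injective $N\in\gen{O}$ with $1<|N[b]/Nd|\leq n$. We have $\Ass N\seq P$ and $\Div N\seq\Div G$. If $Nd=0$, then $N[b]$ is finite, so $R/\Ass N$ is a finite field by Lemma \ref{size}(1). Hence $\Ass N=P$, contradicting $N[p]\seq Nd=0$. If $N[b]=N$, then $N/Nd$ is finite. The same argument for $N^*$ gives $\Div N=\Div G$, contradicting $N=N[b]\seq Nc$. Therefore $N\models\varepsilon$.
\end{proof}

Let $U$ be the theory of pp-uniserial $R$-modules. Let $T_R^\infty$ and $U^\infty$ be obtained from $T_R$ and $U$ by adding axioms saying that every $|\pi(M)|$ is $1$ or $\infty$. These theories are r.e. Note that $M^{(\omega)}\models T_R^\infty$ and that $M^{(\omega)}$ closes the same pairs as $M$.

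\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$ By duality $T_{R^\op}$ is decidable too, so it suffices to treat $\sD(R)$ and $\sE(R)$. By Lemma \ref{translate}, a tuple lies outside its set exactly when its sentence $\sigma$ is inconsistent with $U$. So the complements are r.e.

Call a \emph{test} a sentence saying that finitely many given pairs are closed and that $1<|\pi(M)|\leq k$, where $k\leq\infty$. By Fact \ref{ziegler}(1), a satisfiable test has an indecomposable pure injective model $N'$. Using (1), search for a satisfiable test $\tau$ such that either $T_R\vdash\tau\to\sigma$, or $k=\infty$ and $T_R^\infty\vdash\tau\to\sigma$. If one is found, then $N'$ or $N'^{(\omega)}$ is a pp-uniserial model of $\sigma$, and the tuple is in its set.

Conversely, if the tuple is in its set, then $\sigma$ has an indecomposable pure injective model $N$. If $N\models T_R^\infty$, the search succeeds by compactness and Fact \ref{ziegler}(2). Otherwise there is an $N$-minimal pair $\pi$ with $k=|\pi(N)|$ finite. By Lemma \ref{power}, the tests with this $\pi$ and $k$ that are true in $N$ axiomatize the theory of $N$. So the search succeeds again.

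\smallskip
$(2)\Rightarrow(3)$ is clear.

\smallskip
$(3)\Rightarrow(1)$ It is enough to enumerate the satisfiable sentences. The truth of a sentence in $M$ depends only on a vector $(\min\{|\pi_i(M)|,k\})_{i\leq l}$, where the $\pi_i$ and $k\in\N$ can be computed. By Fact \ref{ziegler}(1), the vectors that occur are the finite products, truncated at $k$, of vectors of indecomposable pure injective modules. So it suffices to find an r.e.\ set of satisfiable sentences which contains every sentence true in some indecomposable pure injective module. Following Proposition \ref{class}, we construct it in four parts.

\smallskip
\textbf{Step 1: case (a).} Let $\cS_1$ consist of the sentences $\sigma$ such that, for some tuple in $\sD(R)$, either $U\vdash\delta\to\sigma$, or $m=n=\infty$ and $U^\infty\vdash\delta\to\sigma$. This set is r.e., and each of its members has a pp-uniserial model. Let $\sigma$ be true in $G=G(P,A)$. We show that $\sigma\in\cS_1$.

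Let $\Sigma_0$ consist of the sentences $M[s]=0$ for $s\notin P$ and $Me=0$ for $e\in A$, together with the following. If some $(c,d)$ is exact, fix one and add $M[d]\seq Mc$. Otherwise add $Mc=M$ for all $c$ with $(A:c)=A$. Let $\Sigma_1$ consist of $M[p]\neq0$ for $p\in P$ and $Mf\neq0$ for $f\notin A$.

Let $N$ be a pp-uniserial model of $\Sigma_0\cup\Sigma_1$. We claim that $\gen{N}=\gen{G}$. The prime pair of $N$ is $(P,A)$, so $G\in\gen{N}$. By Lemma \ref{basic} it remains to show that $G[b']\seq Gd'$ implies $N[b']\seq Nd'$. If nothing is exact, then $(d',b')$ is trivial by \eqref{nontriv}, and the inclusion follows from $\Sigma_0$ and pp-uniseriality. If $(c,d)$ is exact, then $Nd'=N[y]$ for some $y$ by Lemma \ref{transport}(1). So $G[b']\seq Gd'=G[y]$, and Lemma \ref{kernels} gives $N[b']\seq N[y]$. The claim is proved.

If $G\models T_R^\infty$, then $U^\infty\cup\Sigma_0\cup\Sigma_1$ therefore axiomatizes the theory of $G$. Put $m=n=\infty$.

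Suppose that $G\not\models T_R^\infty$. All pp-subgroups of $G$ have the form $G[I]$ with $I\supseteq A$ saturated. By Lemma \ref{G}, $q=|R/P|$ is finite and one such $I$ has a cover. So $zP\seq I$ for some $z\notin I$, and $G[I]z$ is a non-zero pp-subgroup inside $G[P]$. Every non-zero pp-subgroup contains $G[P]$, so $G[P]$ is the least non-zero pp-subgroup. There are two possibilities.
\begin{itemize}
\item $G[P]=G[b_0]$ with $b_0\notin A$, so that $(b_0R)^P=P$. Add the axiom $|M[b_0]|\leq q$ and put $(m,n)=(q,\infty)$.
\item There is no such $b_0$. Then $G[P]=Gf_0$ with $(A:f_0)=P$, and nothing is exact by Lemma \ref{transport}(1). Add the axiom $|Mf_0|\leq q$ and put $(m,n)=(\infty,q)$.
\end{itemize}
By Lemma \ref{power}, $U\cup\Sigma_0\cup\Sigma_1$ and the added axiom axiomatize the theory of $G$.

In all cases finitely many axioms suffice to prove $\sigma$, and we merge them into one sentence $\delta$. In a model of $\Sigma_0$, the relation $y\in(A+xR)^P$ implies $M[x]\seq M[y]$. So a finite part of $\Sigma_1$ follows from $\Sigma_0$ and two sentences $M[b]\neq0$, $Mf\neq0$: take $(A+bR)^P$ largest and $(A+fR)^P$ smallest among those which occur. In the two finite cases we can take $b=b_0$ and $f=f_0$ respectively.

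Now only a finite part of $\Sigma_0$ is needed. Among its elements $e_i$ choose $e$ with $(eR)^P$ largest, so that $e_is_i\in eR$ for some $s_i\notin P$. Let $a$ be the product of the $s_i$ and of the elements $s$ which occur. If nothing is exact, let $d=0$ and let $c$ be the product of the elements required to act surjectively. Since $\Ass M$ and $\Div M$ are ideals for pp-uniserial $M$, the resulting $\delta$ implies in $U$ all the axioms that we have merged. Its tuple has the witness $(P,A)$, so $\sigma\in\cS_1$.

\smallskip
\textbf{Step 2: case (b).} Let $\cS_2$ be the set of $\sigma$ such that $D\sigma$ lies in the set $\cS_1$ formed for $R^\op$. By Fact \ref{duality} and Step 1, it is an r.e.\ set of satisfiable sentences containing all those true in a module of type (b).

\smallskip
\textbf{Step 3: case (c) with $R/P$ infinite.} Consider a finite list of conditions on a prime pair, each of the form $r\notin P$, $r\in A$, $r\notin A$ or $(A:r)=A$. Translate them into $M[r]=0$, $Mr=0$, $Mr\neq0$ and $Mr=M$ respectively. By Step 1, some prime pair satisfies the list exactly when the conjunction of the translations is in $\cS_1$. So the satisfiable lists are r.e.

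Let $\cS_3$ consist of the sentences that follow in $T_R^\infty$ from a sentence
\begin{equation}\label{third}
Md\subsetneq M[b],\qquad Me_i=0\ \ (i\leq k),\qquad M[b_j]\seq Md_j\ \ (j\leq l)
\end{equation}
for which there is a prime pair $(P',A')$ with $b,d\notin A'$, with $db$ and all $e_i$ in $A'$, and with all $(d_j,b_j)$ trivial. By the previous paragraph $\cS_3$ is r.e. Its members are satisfiable, because $O(P',A')^{(\omega)}$ satisfies \eqref{third} by Lemma \ref{O}.

Let $N$ be of type (c) with $R/P$ infinite. All its minimal pairs are infinite by Lemma \ref{uni}, so $N\models T_R^\infty$. By Lemmas \ref{basic} and \ref{power}, its theory is axiomatized by $T_R^\infty$ and the sentences \eqref{third} true in $N$, with $(d,b)$ as in (c). For each of these the prime pair of $N$ serves as $(P',A')$. So every sentence true in $N$ is in $\cS_3$.

\smallskip
\textbf{Step 4: case (c) with $q=|R/P|$ finite.} Let $\cS_4$ consist of the sentences $\sigma$ with $U\vdash\varepsilon\to\sigma$ for some tuple in $\sE(R)$. This is an r.e.\ set of satisfiable sentences. Let $N$, $b$, $d$, $\pi$ be as in (c). Then $(a,b,d,q)\in\sE(R)$ for every $a\notin P$. By compactness, and taking products of the elements $a$, it suffices to show that a pp-uniserial model $N'$ of all the corresponding sentences $\varepsilon$ is elementarily equivalent to $N$.

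Let $(P',A')$ be the prime pair of $N'$. It is a witness for all these tuples. So $P'\seq P$ and $R/P'$ is a finite field, whence $P'=P$. No right ideal $(A:f)$ has a cover among the saturated right ideals. Otherwise Lemma \ref{sat}(4) would give $y$ with $fy\notin A$ and $fyP\seq A$, contrary to (c). As $(A':d)$ contains $(bR)^P=(A:d)$ with finite index, the two are equal. So $(d,b)$ is exact for $(P,A')$, and $A'=A$ by \eqref{exactA}.

The absence of covers and Lemma \ref{size}(1) also show that $N'd$ and $N'b$ are infinite. Hence $1<|\pi(N')|\leq q$. By pp-uniseriality and Lemma \ref{transport}(2), $N'[b']\seq N'd'$ for all trivial $(d',b')$. So $N'\in\gen{N}$ by Lemma \ref{basic}, and $N'\equiv N^{(k)}$ by Lemma \ref{power}. Since $|\pi(N)|=q$, we get $k=1$.
\end{proof}

Step 1 used only special tuples. Call a tuple of $\sD(R)$ \emph{reduced} if it has a witness for which $d=0$ or $(c,d)$ is exact, and for which one of the following holds:
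\begin{enumerate}
\item[(i)] $m=n=\infty$;
\item[(ii)] $n=\infty$, $b\notin A$ and $(bR)^P=P$;
\item[(iii)] $m=\infty$, $n<\infty$, $d=0$ and $(A:f)=P$.
\end{enumerate}
The proof shows that in (3) the sets $\sD(R)$ and $\sD(R^\op)$ may be replaced by any subsets containing all reduced tuples.

\begin{exam}
A chain domain $R$ with radical $J$ is \emph{nearly simple} if $J=J^2\neq0$ and its only ideals are $0$, $J$ and $R$. Such a ring is never duo. Every recursive nearly simple chain domain has a decidable theory of modules.

Indeed $J$ is recursive, since it is generated as an ideal by any of its non-zero elements and its complement is the set of units. The prime pairs are $(0,0)$, $(J,0)$ and $(J,J)$. In each of them $A$ is prime. So $\sE(R)$ is empty, and $(A:c)\seq(A+dR)^P$ just says that $c\notin A$ or $d\notin P$. The two quotients in the definition of $\sD(R)$ equal $R/J$ if $A=J$. They are infinite if $A=0$: a finite $R/bR$ with $b\in J$ would be annihilated by $J$, giving $bR=J=J^2=bJ$, which is impossible. Hence $\sD(R)$, and likewise $\sD(R^\op)$, is recursive.
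\end{exam}

\section{Duo Pr\"ufer domains}

In this section $R$ is a distributive duo domain, not a division ring, such that
\begin{equation}\label{normal}
b^2a^2\in abR\quad\text{for all }a,b\in R.
\end{equation}
For the divisibility group of $R$ this is Wolfenstein's law $ab\leq b^2a^2$, which defines the normal valued lattice ordered groups \cite{Wo}. It holds in commutative Pr\"ufer domains, in duo chain domains (that is, invariant valuation rings of division rings), and in the ring of Example \ref{twist}.

\begin{lemma}\label{radical}
If $I$ is a proper ideal with $I^P=I$ for a prime $P$, then $\rad I=\{x\mid x^k\in I\text{ for some }k\}$ is a prime contained in $P$.
\end{lemma}

\begin{proof}
As $R$ is duo, $\rad I$ is an ideal, and it lies in $P$. Let $(xy)^k\in I$. There is $s\notin P$ with $xs\in yR$ or $ys\in xR$. In the first case $(xs)^2\in xyR$, so $(xs)^{2k}\in I$. By \eqref{normal}, $x^{2l+1}s^{l+2}\in xsx^ls^lR$ for all $l$. By induction, every power of $xs$ therefore divides some $x^ls^l$. So $x^ls^l\in I$ for some $l$, and $x^l\in I$. In the second case $(ys)^2\in xyR$, and in the same way $y\in\rad I$.
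\end{proof}

Following \cite{GLPT}, let $\DPR(R)$ be the set of $(a,b,c,d)$ such that there are no primes $P,Q$ with $P+Q\neq R$, $a\notin P$, $b\in P$, $c\notin Q$ and $d\in Q$. We also need two sets which take finite residue fields into account.
\begin{itemize}
\item $\sV(R)$ is the set of $(a,b,c,d,n)\in R^4\times(\N\cup\{\infty\})$ for which there are primes $Q\seq P$ with $a\notin P$, $b\in P$, $c\notin Q$, $d\in Q$ and $|R/(bR)^P|\leq n$.
\item $\sF(R)$ is the set of $(a,n)\in R\times\N$ for which there is a prime $P$ with $a\notin P$ and $|R/P|\leq n$.
\end{itemize}

\begin{theorem}\label{duo}
Let $R$ be as above and recursive. Then $T_R$ is decidable if and only if $\sV(R)$ and $\sF(R)$ are recursive, or equivalently r.e. If all residue division rings of $R$ are infinite, then $T_R$ is decidable if and only if $\DPR(R)$ is recursive.
\end{theorem}

\begin{proof}
We start with an observation. Suppose that $b\in P$ and $|R/(bR)^P|\leq n<\infty$, and put $B=(bP)^P$. Then $b\neq0$, so $b\notin B$ and $|R/B|\leq n^2$ by Lemma \ref{sat}. Elements outside $P$ act injectively on $R/B$, so this ring is local with nilpotent maximal ideal $P/B$. Hence $(bR)^P=Rb+B$, and this ideal is saturated on the left as well. It equals the left saturation of $Rb$. Otherwise $tb\in P(Rb+B)$ for some $t\notin P$, which forces $b\in B$. By symmetry $\sV(R^\op)=\sV(R)$. Clearly $\sF(R^\op)=\sF(R)$, and $R^\op$ satisfies \eqref{normal}.

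Suppose that $T_R$ is decidable. For finite $n$ we have
\begin{align*}
(a,n)\in\sF(R)&\iff(a,0,1,0,0,1,\infty,n)\in\sD(R),\\
(a,b,c,d,\infty)\in\sV(R)&\iff(a,b,c,0,d,1,\infty,\infty)\in\sD(R),\\
(a,b,c,d,n)\in\sV(R)&\iff(a,b,c,0,d^{n^2},b,n,\infty)\in\sD(R).
\end{align*}
From right to left, take $Q=\rad A$ in the last two lines. From left to right take $A=P$ in the first line and $A=Q$ in the others. The exception is the third line with $b\in Q$. There $R/Q$ is finite, so $Q=P$, and we take $A=B$. Thus $\sV(R)$ and $\sF(R)$ are recursive.

Conversely suppose that both sets are r.e. Several conditions $r\notin P$ can be merged by taking a product. Several conditions $r_i\in P$ follow from $r_j\in P$ and $s\notin P$ if $r_is\in r_jR$ for all $i$. Such $j$ and $s$ exist for every $P$ by Lemma \ref{sat}, and we can take $r_j=b$ when $(bR)^P=P$. The same applies to $Q$; compare the passage from $\DPR$ to $\DPR_n$ in \cite{G23}. Searching through these choices, we can use $\sV(R)$ to confirm that a finite list of membership and non-membership conditions is satisfied by some $Q\seq P$. We can do so together with a bound on $|R/(bR)^P|$, provided that there is a solution with $(bR)^P=P$. Using $\sF(R)$, we can confirm such a list for $P$ alone together with $|R/P|\leq n$, because then $r\in P$ if and only if $1-r^{n!}\notin P$.

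Now $(a,b,d,n)\in\sE(R)$ if and only if $b,d\neq0$ and some prime $P$ with $|R/P|\leq n$ omits $a$ and contains $b$ and $d'$, where $db=bd'$. These conditions are clearly necessary, and if they hold we take $A=(dbR)^P$. So $\sE(R)$ is r.e. It remains to confirm every reduced tuple of $\sD(R)$. Let $(P,A)$ be a witness showing that it is reduced.

Suppose that $(c,d)$ is exact. By \eqref{exactA} there are $s,s'\notin P$ and $p\in P$ with $es\in cdR$ and $cds'=fp$. For any prime $P'$ omitting $a,s,s'$ and containing $b,p$, put $A'=(cdR)^{P'}$. Then $e\in A'$, $f\notin A'$ and $(A':c)=(dR)^{P'}$. So $(P',A')$ is a witness as soon as $|R/(bR)^{P'}|\leq m$. These conditions on $P'$ hold for $P$, and so can be confirmed.

Suppose that $d=0$, so that $(A:c)=A$. Write $cf=fc'$ and $es=fe'$ with $s\notin P$. The prime $Q=\rad(A:f)$ contains $e'$. It omits $c'$, since $fc'^k=c^kf\notin A$. Now take any primes $Q'\seq P'$ with $a,s\notin P'$, $b\in P'$, $c'\notin Q'$ and $e'\in Q'$, and put $A'=(fQ')^{P'}$. Then $e\in A'$ and $(A':f)=Q'$. Moreover $(A':c)=A'$. To see this, let $cx\in A'$ and choose $u\notin P'$ with $xu=fy$ or $fu=xy$. In the first case $c'y\in Q'$, so $y\in Q'$ and $x\in A'$. The second case would give $c'u\in Q'$, which is false. So $(P',A')$ is a witness if the bounds hold. In cases (i) and (ii) we ensure this by requiring $|R/(bR)^{P'}|\leq m$. In case (iii) we have $Q=P$, and we require $Q'=P'$ and $|R/P'|\leq n$. Again the conditions can be confirmed.

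The same works for $R^\op$. So $T_R$ is decidable, by the remark on reduced tuples following the proof of Theorem \ref{main}.

Finally let the residue division rings be infinite. Then $\sF(R)$ is empty and only $n=\infty$ occurs in $\sV(R)$. Primes inside a maximal ideal are saturated with respect to it, hence comparable. So $(a,b,c,d)\notin\DPR(R)$ if and only if $(a,b,c,d,\infty)$ or $(c,d,a,b,\infty)$ is in $\sV(R)$. On the other hand, $(a,b,c,d,\infty)\in\sV(R)$ if and only if there are $s$ and $b'\in\{b,d\}$ with $bs,ds\in b'R$ and $(as,b',c,d)\notin\DPR(R)$. Necessity follows from Lemma \ref{sat}(1). For sufficiency note that the resulting $P$ contains $d$, so that if $P\seq Q$ we may replace $Q$ by $P$. This proves the last assertion.
\end{proof}

For commutative B\'ezout domains the last assertion is the main theorem of \cite{GLPT}. For commutative Pr\"ufer domains the first assertion is another form of the main theorem of \cite{G23}. The theorem of \cite{G15} extends as follows.

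\begin{cor}
Let $R$ be a recursive invariant valuation ring of a division ring, different from that division ring. Whatever its residue division ring, $T_R$ is decidable if and only if the relation $a\in\rad(bR)$ is recursive.
\end{cor}

\begin{proof}
Here $(a,b,c,d)\in\DPR(R)$ if and only if $a\in\rad(bR)$ or $c\in\rad(dR)$. This gives necessity, and by the end of the last proof it deals with the part $n=\infty$ of $\sV(R)$. The radical relation also decides whether an element is a unit. A prime of finite index is the maximal ideal $J$. So $(a,n)\in\sF(R)$ if and only if $a$ is a unit and $|R/J|\leq n$. Finite $n$ occurs in $\sV(R)$ only if $R/J$ is finite and $J=pR$ for some $p$. In that case the conditions say that $a$ is a unit, $b$ is not, $c\notin\rad(dR)$, and $p^k\in bR$ for some $k$ with $|R/J|^k\leq n$. They are r.e.
\end{proof}

\section{From pp-distributive to distributive}

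Definition \ref{sets} makes sense for every distributive ring, and for commutative or duo rings distributivity and pp-distributivity coincide. We show that Theorem \ref{main} does not extend to all distributive rings, even for B\'ezout domains with infinite residue fields.

Let $C$ be a commutative principal ideal domain with field of fractions $K$, and let $\theta$ be an automorphism of $K$ of order $2$. Let $\Lambda$ be the localization at $(t)$ of the skew polynomial ring $K[t;\theta]$, in which $wt=t\theta(w)$. Put
\[R=C+t\Lambda.\]
A non-zero element of $R$ has the form $t^kw(1+t\lambda)$ with $w\in K$, and it generates the right ideal $t^kwC+t^{k+1}\Lambda$. We call $k$ its order and $w$ its leading coefficient. Of two elements with different orders one divides the other. For equal orders, the B\'ezout property and \eqref{dist} are inherited from $C$. The anti-automorphism fixing $K$ and $t$ shows that $R\cong R^\op$. So $R$ is a distributive B\'ezout domain on both sides.

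\begin{exam}\label{twist}
Let $C=\mathbb{Z}[i]$ and let $\theta$ be complex conjugation. Then $R$ is duo. Put $P=(2+i)R$ and $A=tC_{(2+i)}+t^2\Lambda$. The element $t(2+i)^{-1}$ lies in $(A:2-i)$ but not in $A$. So the indecomposable pure injective module $G=G(P,A)$ has $2+i\in\Ass G$ and $2-i\in\Div G$. These two elements are comaximal, so $G$ is not a module over the localization at any prime.
\end{exam}

\begin{prop}\label{counter}
There is a recursive domain $R$ containing $\mathbb{Q}$, distributive and B\'ezout on both sides, such that $\sD(R)$, $\sD(R^\op)$, $\sE(R)$ and $\DPR(R)$ are recursive but $T_R$ is undecidable.
\end{prop}

\begin{proof}
Let $S=\mathbb{Q}[x_i,y_i\mid i\in\N]$, let $K$ be its field of fractions, and let $\theta$ exchange $x_i$ and $y_i$. Fix a recursive function $h\colon\N\to\N$ with non-recursive range, and put $r_k=x_{h(k)}+(k+2)y_{h(k)}$. Consider irreducible polynomials up to scalars. Let $X$ consist of those, other than the $r_k$ and the $\theta(r_k)$, whose total degree in the $x_i$ is at least their total degree in the $y_i$. The set $X$ is recursive, it contains $x_i$ but not $y_i$, and $X\cup\theta(X)$ omits only the $r_k$ and the $\theta(r_k)$.

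Let $C$ be obtained from $S$ by inverting the irreducibles outside $X$. Let $p,p'\in X$ be distinct, and take two variables $y_j,y_l$ occurring in neither. The polynomial $p+p'y_j^ky_l$ is irreducible, being linear in $y_l$ with coprime coefficients. For large $k$ it lies outside $X$. So distinct prime elements of the factorial domain $C$ are comaximal, and $C$ is a principal ideal domain. Factorization in $S$ is effective, so $R=C+t\Lambda$ is recursive.

We claim that $w_i=(x_iy_i)^{-1}$ lies in $C+\theta(C)$ if and only if $i$ is in the range of $h$. Note that $y_i^{-1}\in C$ and $x_i^{-1}\in\theta(C)$. If $i=h(k)$, then $w_i=r_k^{-1}y_i^{-1}+(k+2)r_k^{-1}x_i^{-1}$, as required. Conversely let $w_i=u+u'$ with $u\in C$ and $u'\in\theta(C)$. Then $uy_i=x_i^{-1}-u'y_i$ and $u'x_i=y_i^{-1}-ux_i$ both lie in $C\cap\theta(C)$, and $1=(uy_i)x_i+(u'x_i)y_i$. Clearing denominators, we find that a product of elements $r_k$ and $\theta(r_k)$ lies in the prime ideal $(x_i,y_i)$ of $S$. So one factor does, and $i=h(k)$.

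The sentence $\forall z\,(zt=0\to t\mid z(tw_i))$ is in $T_R$ if and only if $tw_i\in tR+Rt$, as one sees from the module $R/tR$. Since $tR+Rt=t(C+\theta(C))+t^2\Lambda$, the claim shows that $T_R$ is undecidable.

As $R$ contains $\mathbb{Q}$, the set $\sE(R)$ is empty and only $m=n=\infty$ occurs in $\sD(R)$. The primes are $0$, $t\Lambda$ and $pR$ for $p\in X$. For $P=0$ the only possible $A$ is $0$. For $P=t\Lambda$ the possibilities are $0$ and the $t^k\Lambda$ with $k\geq1$. For $P=pR$ there are in addition the proper right ideals
\[R\cap(t^kp^jC_{(p)}+t^{k+1}\Lambda),\qquad k\geq0,\ j\in\mathbb{Z},\]
which are two-sided exactly when $k$ is even or $\theta(p)\in X$.

Fix a tuple of elements of $R$. For a given $p$, the conditions defining $\sD(R)$ form a formula of Presburger arithmetic in $k$ and $j$. This formula depends only on the orders of the given elements, on the $p$-adic and $\theta(p)$-adic values of their leading coefficients, and on whether $\theta(p)\in X$. These values vanish for all $p$ outside a finite set, which is found by factorization. Outside that set both $\theta(p)\in X$ and $\theta(p)\notin X$ occur. So only finitely many computable cases have to be checked, and the primes $0$ and $t\Lambda$ are handled in the same way. Hence $\sD(R)$ is recursive, and so is $\sD(R^\op)$. The same inspection of the primes decides $\DPR(R)$.
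\end{proof}

We do not know a criterion valid for all distributive rings. Serial rings with non-central idempotents also lie outside the scope of Theorem \ref{main}.

\end{document}
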